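# Barrier Function-Based Randomized Output Feedback for Triangular Systems with Arbitrarily Varying Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents an output-feedback controller for lower-triangular nonlinear systems in which every control coefficient is an unknown measurable function of time. Each coefficient has a constant sign and is bounded away from zero and infinity, but signs and bounds are unknown and the rate of variation is unrestricted. A barrier function selects a range of gains, and the controller draws its gain and its starting time at random. For every such plant, of any order, the tracking error almost surely stays in a predefined neighborhood of zero from a predefined time on. The state and the input are bounded in probability, uniformly in time. When the nonlinearities vanish at the origin, the state and the input almost surely converge to zero at any prescribed exponential rate. Under linear growth, this remains true with an unknown measurable sensor gain.

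## I. Introduction

Barrier functions keep an output in a predefined neighborhood of zero without any knowledge of the disturbance bounds. Obeid, Laghrouche, Fridman, Chitour and Harmouche [1] used one to tune a super-twisting controller for a first order system with an uncertain time-varying control coefficient. Their gain grows without bound near the edge of the neighborhood and falls with the output. In a time scale set by this gain, the disturbance becomes small. Funnel control rests on a related mechanism [2], [3].

A triangular system of order $n$ has $n$ control coefficients. If the whole state is measured, nested barriers handle arbitrary variations of all of them [4]. If only the output is measured, the available approaches fall into three groups:

(i) approaches based on a normal form [5], [6], [7];

(ii) approaches based on high-gain observers or filters for triangular systems [8], [9], [10], [11];

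(iii) approaches that tolerate an uncertain sensor gain [12], [13], [14].

Approaches in (i) need an output that is $n$ times differentiable, with the uncertain coefficient in the last equation only. This coefficient is constant in [5] and in the recent derivative-free funnel controller [6]. It may vary in [7], where the initial state lies in a known compact set.

Approaches in (ii) allow unknown growth rates [9], time-varying coefficients with unknown bounds [10], and prescribed performance with unknown control direction [11]. The usual way to treat unknown coefficients in this group is to absorb their products into new coordinates, which requires them to be constant or differentiable.

Approaches in (iii) admit a nondifferentiable uncertainty, even with an unknown upper bound [14], but this uncertainty is located in the sensor.

To the best of our knowledge, output-feedback control has remained open when all coefficients are merely measurable and range over arbitrary intervals. The output then has only one derivative, so neither a normal form nor a higher order differentiator is available.

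This paper solves that problem with a randomized controller, by combining the barrier gain and time rescaling of [1] with a random choice of scale. A bounded function may look irregular at any given scale, but it cannot do so at most scales. At a randomly chosen scale and place, the plant therefore behaves as if its coefficients were constant. This principle underlies quantitative Lebesgue differentiation [15] and the prediction of arbitrary bounded sequences [16], [17]. Raising the gain at thresholds that accumulate at the error bound goes back to Miller and Davison [5].

The resulting controller has three main properties:

- It needs only the order of the plant and the tracking error.
- It enforces the predefined error bound with probability one over the infinite horizon, despite disturbances in every equation.
- Its gain goes down after the output has been observed to be small, so the probability of a large input is small uniformly in time.

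Section II states the problem, Section III gives the controller and the results, and Section IV concludes. The proofs are in the appendices.

Below, $\|\cdot\|$ is the maximum norm or its induced norm, $|\cdot|_2$ is the Euclidean norm, and $\operatorname{sat}$ is the projection of $\mathbb R$ onto $[-1,1]$.

## II. Problem formulation

The plant is

$$
\dot x_i=g_i(t)\,x_{i+1}+f_i(t,x),\quad i=1,\dots,n,\qquad x_{n+1}:=u,\qquad y=x_1, \tag{1}
$$

where $x=(x_1,\dots,x_n)\in\mathbb R^n$, $u$ is the input and $y$ is the measured output.

**Assumption 1.** The $g_i$ are measurable. There are unknown constants $0<g\le G$ and unknown signs $c_i\in\{-1,1\}$ such that $g\le c_i\,g_i(t)\le G$ for all $t\ge0$.

**Assumption 2.** The $f_i$ are measurable in $t$ and locally Lipschitz in $x$, uniformly on bounded time intervals. For an unknown nondecreasing function $M$,

$$
|f_i(t,x)|\le M(|x_1|)\,\big(1+|x_2|+\dots+|x_i|\big).
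$$

Let $y_r$ be a bounded Lipschitz reference, and let $\varepsilon,T_c>0$ be given. Define

$$
s(t)=y(t)-y_r(t)-\big(y(0)-y_r(0)\big)\max\{0,\,1-t/T_c\}. \tag{2}
$$

Then $s(0)=0$, and $s=y-y_r$ for $t\ge T_c$. The objective is to ensure $|s(t)|<\varepsilon$ for all $t\ge0$.

The controller may use random numbers. The plant and the reference are arbitrary, but they are fixed independently of these numbers. No statistical model of the plant is assumed.

Dividing $x$, $u$ and $y_r$ by $\varepsilon$ preserves the assumptions. The controller is therefore described for $\varepsilon=1$.

### A. Preliminaries

**1) Barrier function.** The barrier function used here is

$$
B(s)=\frac1{1-|s|},\qquad s\in(-1,1).
$$

Thus $B(s)\le k$ means $|s|\le 1-1/k$.

**2) A linear controller for nearly constant coefficients.** Consider the chain

$$
\xi_i'=a_i\,\xi_{i+1}+d_i,\quad i=1,\dots,n,\qquad \xi_{n+1}:=v. \tag{3}
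$$

With $d=0$ and the feedback $\zeta'=F\zeta+H\xi_1$, $v=K\zeta$, $\zeta\in\mathbb R^n$, the vector $w=(\xi,\zeta)$ obeys $w'=A(a)w$. The matrix $A(a)$ is affine in $a=(a_1,\dots,a_n)$.

**Definition 1.** Let $a$ be a bounded measurable function on an interval $W$, with mean $\bar a$. Split $W$ into $k$ equal parts, and let $a^{(k)}$ be equal on each part to the mean of $a$ on that part. The function $a$ is *$k$-regular on $W$* if the mean of $|a^{(k)}-\bar a|_2^2$ over $W$ is at most $k^{-2}$.

A $k$-regular function may oscillate arbitrarily inside each part.

**Lemma 1.** *For every integer $\rho\ge1$ there exist $(F,H,K)$ and an integer $k(\rho)$ with the following property. Let $k\ge k(\rho)$ be an integer, let $a:[0,1]\to[1/\rho,\rho]^n$ be measurable, and let $\Phi$ be the transition matrix of $w'=A(a)w$. Then*

$$
\|K\|\le k,\qquad \|\Phi(\sigma,\sigma')\|\le k\quad(0\le\sigma'\le\sigma\le1).
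$$

*If moreover $a$ is $k$-regular on $[0,1]$, then $\|\Phi(1,0)\|\le e^{-1}$.*

Appendix A proves this lemma. We choose $k(\rho)$ strictly increasing, with $k_{\min}:=k(1)\ge\max\{2,n\}$. To each integer $k\ge k_{\min}$ we attach the triple $(F,H,K)$ of the largest $\rho$ such that $k(\rho)\le k$. These choices depend only on $n$.

## III. Main results

The controller works in consecutive *episodes*. Each episode has an integer level $k\ge k_{\min}$ and a sign $\chi\in\{-1,1\}$. The first one starts at $t=0$ with $k=k_{\min}$ and $\chi=1$. The parameters of level $k$ are

$$
L_k=e^{k^{12}},\quad \theta_k=e^{-12nk^{11}},\quad \alpha=k^{-5},\quad N=k^{10},\quad R=26nk^{16}. \tag{4}
$$

An episode that starts at time $t_0$ proceeds as follows.

1. *Draw.* Using fresh random numbers, draw $j$ uniformly from $\{N,\dots,2N-1\}$, and then $m$ uniformly from $\{0,\dots,k^j-1\}$. Set $\Lambda=k^jL_k$ and $t_1=t_0+m/\Lambda$.

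2. *Control.* On $[t_1,t_1+R/\Lambda)$ apply
$$
\begin{aligned}
r(t)&=s(t_1)\,e^{-\alpha\Lambda(t-t_1)},\\
\dot\zeta&=\Lambda\big(F\zeta+H(s-r)\big),\qquad \zeta(t_1)=0,\\
u&=\chi\,\Lambda^n\operatorname{sat}(K\zeta).
\end{aligned} \tag{5}
$$
During the rest of the episode, $u=0$.

3. *Barrier.* The episode ends at $t_0+3/L_k$. It is interrupted earlier if $B(s)$ reaches $k+1$.

4. *Update.* The episode is *accepted* if it was not interrupted and $|s|\le\theta_k$ on $[t_0+2/L_k,\,t_0+3/L_k]$. The next episode then has level $\max\{k-1,k_{\min}\}$ and sign $\chi$. Otherwise the episode is *rejected*, and the next one has level $k+1$ and sign $-\chi$.

Since $R\le k^N$, the law (5) is switched off by time $t_0+2/L_k$. By induction, an episode of level $k$ starts with $B(s)\le k$ and satisfies $B(s)\le k+1$ throughout. The output can therefore reach the barrier only if infinitely many episodes occur in finite time.

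**Theorem 1.** *Consider system (1) under Assumptions 1 and 2, with the controller above. For every initial state and every bounded Lipschitz reference, the following hold.*

*(a) With probability one, the episodes do not accumulate in finite time, the solution is defined on $[0,\infty)$, and $|s(t)|<\varepsilon$ for all $t\ge0$.*

*(b) There is a constant $C_0$ such that, for every $t\ge0$ and every integer $k\ge1$, the inequalities*

$$
|s|\le\varepsilon\,(1-1/k),\qquad \|x\|+|u|\le \exp(2nk^{12})
$$

*hold on all of $[t,t+1]$ with probability at least $1-C_0e^{-k}$.*

*(c) If the $g_i$ are uniformly Hölder continuous, with unknown exponent and constant, then (a) holds for every outcome of the draws. The level, the state and the input are then bounded by constants that do not depend on the draws.*

Appendix B contains the proof.

### A. Stabilization with an uncertain sensor

Without persistent disturbances, Theorem 1 gives convergence of the whole state. This is the setting of [8], [9], [12], [14].

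**Corollary 1.** *Let Assumptions 1 and 2 hold, and consider either of the following cases.*

*(i) One measures $y=x_1$, and $|f_i(t,x)|\le M(|x_1|)(|x_1|+\dots+|x_i|)$.*

*(ii) One measures $y=g_0(t)x_1$, where $g_0$ is unknown and satisfies Assumption 1, and $|f_i(t,x)|\le M_0(|x_1|+\dots+|x_i|)$ for an unknown constant $M_0$.*

*In each case, for every $\lambda>0$, there is a randomized output feedback, depending only on $n$ and $\lambda$, such that for every plant and every initial state*

$$
\sup_{t\ge0}\ e^{\lambda t}\big(\|x(t)\|+|u(t)|\big)<\infty\qquad\text{almost surely.}
$$

Appendix C derives it from Theorem 1.

### B. Comparison and limits

Theorem 1(c) gives the usual conclusion of prescribed performance control, for every outcome of the draws, with Hölder coefficients in all equations. Parts (a) and (b) remove the continuity requirement altogether. Corollary 1(ii) allows the sensor gain and all $n$ control coefficients to vary arbitrarily at the same time.

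The results have three limits. First, coefficients that react to the random draws are not covered. Second, with measurable coefficients and persistent disturbances, boundedness is proved in the sense of (b). It is not claimed that almost every input path is bounded on $[0,\infty)$. Third, the measurement is assumed free of additive noise, and the constants (4) are chosen for a short proof. They establish feasibility and are far too large for implementation.

## IV. Conclusion

A single randomized output feedback enforces a predefined error bound for all triangular systems of a given order that satisfy Assumptions 1 and 2. The random choice of scale makes measurable coefficients act as constants with high probability. The barrier function contains the remaining failures, and the decrease of the gain after each success keeps the state and the input bounded in probability.

## Appendix A. Proof of Lemma 1

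The argument combines a classical high-gain design with averaging.

***First step: constant coefficients.*** For constant $a\in[1/\rho,\rho]^n$, the transfer function of (3) is $\gamma/z^n$, with $\gamma=\prod_i a_i\in[\rho^{-n},\rho^n]$. Let $(F,H,K)$ be a realization of order $n$ of $-\kappa(z+1)^{n-1}/(1+\eta z)^n$, with $\kappa,\eta>0$. The eigenvalues of $A(a)$ are the roots of

$$
z^n(1+\eta z)^n+\gamma\kappa\,(z+1)^{n-1}. \tag{6}
$$

For large $\gamma\kappa$, the polynomial $z^n+\gamma\kappa(z+1)^{n-1}$ has $n-1$ roots close to $-1$. Its roots sum to $-\gamma\kappa$, so the last one is negative. Fix $\kappa$ such that this polynomial is Hurwitz for all admissible $\gamma$.

As $\eta\to0$, $n$ roots of (6) tend to the roots of this polynomial, and the other $n$ satisfy $\eta z\to-1$. Both limits are uniform in $\gamma$. For small $\eta$, all the matrices $A(a)$ are therefore Hurwitz. By compactness, $\|e^{TA(a)}\|\le c'e^{-cT}$ for all $T\ge0$, with $c,c'>0$ independent of $a$.

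For $T\ge1$, replace $(F,H,K)$ by $(TF,TH,T^nK)$. The new closed-loop matrix is $S\,(TA(a))\,S^{-1}$, where $S=\operatorname{diag}(1,T,\dots,T^{n-1},I_n)$. Its exponential has norm at most $c'T^{n-1}e^{-cT}$. Taking $T$ large, we may thus assume that

$$
\|e^{A(a)}\|\le e^{-2}\qquad\text{for all }a\in[1/\rho,\rho]^n. \tag{7}
$$

***Second step: measurable coefficients.*** The matrices $A(a)$ are uniformly bounded. Hence the bounds $\|K\|\le k$ and $\|\Phi\|\le k$ hold for large $k$.

Let $\bar A=A(\bar a)$ and $P(\sigma)=\int_0^\sigma(A(a)-\bar A)$. Since $A$ is affine, $P(0)=P(1)=0$. Variation of constants and an integration by parts give

$$
\Phi(1,0)-e^{\bar A}=\int_0^1e^{\bar A(1-\sigma)}\big(\bar AP(\sigma)-P(\sigma)A(a(\sigma))\big)\Phi(\sigma,0)\,d\sigma .
$$

The norm of the right-hand side is at most $C_\rho\sup_\sigma\|\int_0^\sigma(a-\bar a)\|$, where $C_\rho$ depends only on $\rho$ and $n$.

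The integral $\int_0^\sigma(a-a^{(k)})$ vanishes at the multiples of $1/k$, so its norm is at most $\rho/k$. If $a$ is $k$-regular, the Cauchy–Schwarz inequality gives $\|\int_0^\sigma(a^{(k)}-\bar a)\|\le1/k$. By (7),

$$
\|\Phi(1,0)\|\le e^{-2}+C_\rho(\rho+1)/k,
$$

which is at most $e^{-1}$ for large $k$. ∎

## Appendix B. Proof of Theorem 1

We take $\varepsilon=1$ and proceed in five steps. The letter $C$ denotes constants that may depend on the plant, the reference, $T_c$ and $x(0)$, but not on the level, the time or the draws.

Fix an integer $\rho\ge\max\{G,1/g\}$. An integer $k_0>\max\{2^{16},k(\rho)\}$ is chosen so that the finitely many inequalities stated below "for large $k$" hold for all $k\ge k_0-1$. The controller does not use $k_0$.

***First step: change of time scale.*** Multiply $x_i$ by $c_1\cdots c_{i-1}$ for $i\ge2$. The coefficients become $a_i=|g_i|\in[1/\rho,\rho]$, and the input becomes $\chi^*u$, where $\chi^*=c_1\cdots c_n$. An episode has the *correct sign* if $\chi=\chi^*$.

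For $L\ge1$, the *scale $L$* refers to the time variable $Lt$ and to the variables

$$
\xi_1=s,\qquad \xi_i=x_i/L^{i-1}\quad(2\le i\le n),\qquad v=\chi^*u/L^n .
$$

In every episode $|s|<1$, so $x_1$ is bounded. Moreover, $s-x_1$ is Lipschitz by (2). Assumption 2 then shows that these variables satisfy (3), with

$$
\|d\|\le \frac CL\,\big(1+\|\xi\|\big). \tag{8}
$$

The next lemma bounds the state by the recent output and input.

**Lemma 2.** *There are $\mu,C_1>0$, depending only on $n$ and $\rho$, with the following property. If $\xi$ solves (3) on $[0,1]$, with measurable $a_i\in[1/\rho,\rho]$ and $\|d\|\le\mu\|\xi\|+D$ for a constant $D\ge0$, then*

$$
\|\xi(1)\|\le C_1\Big(D+\sup_{[0,1]}\big(|\xi_1|+|v|\big)\Big).
$$

*Proof.* Suppose not. After normalization there are solutions $\xi^l$ with $\|\xi^l(1)\|=1$, for which $\mu$, $D$ and $\sup(|\xi_1^l|+|v^l|)$ tend to zero. Gronwall's inequality, applied backward from time $1$, shows that they are uniformly bounded and uniformly Lipschitz. A subsequence converges uniformly to some $\xi$ with $\|\xi(1)\|=1$ and $\xi_1\equiv0$.

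Assume that $\xi_i\equiv0$ for some $i<n$, and that $\xi_{i+1}$ is nonzero at some point. On a fixed interval around this point and for large $l$, the derivative $(\xi_i^l)'$ has constant sign and is bounded away from zero, uniformly in $l$. This contradicts $\xi_i^l\to0$. By induction $\xi\equiv0$, contrary to $\|\xi(1)\|=1$. ∎

By (8), Lemma 2 applies in every sufficiently large scale $L$, with $D=C/L$.

***Second step: bounds that hold for all draws.*** Define

$$
X_k=\big\{x:\ |x_i|\le k^{-3}L_k^{\,i-1}\ \text{ for }2\le i\le n\big\},\qquad \bar\Lambda_k=k^{2k^{10}}L_k .
$$

The sequence $\bar\Lambda_k$ is increasing, and $|u|\le\bar\Lambda_k^n$ in every episode of level at most $k$. We prove three claims.

*Claim 1. For large $k$, an accepted episode of level $k$ ends in $X_{k-1}$.*

In the scale $L_k$, we have $v=0$ and $|\xi_1|\le\theta_k$ during the last unit of time. By Lemma 2, the final state satisfies $\|\xi\|\le C(\theta_k+1/L_k)\le C\theta_k$. Since $L_k/L_{k-1}\le e^{12k^{11}}$, it follows that

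$$
|x_i|\le C\theta_k\,e^{12(n-1)k^{11}}L_{k-1}^{\,i-1}=Ce^{-12k^{11}}L_{k-1}^{\,i-1}.
$$

This proves the claim for large $k$.

*Claim 2. For $k\ge k_0-1$, every episode of level at most $k$ satisfies*

$$
|x_i|\le C\bar\Lambda_k^{\,i-1},\qquad 2\le i\le n. \tag{9}
$$

Let $t'$ be the end of the last earlier episode of level greater than $k$, or $t'=0$ if there is none. Levels change by at most one, so such an episode has level $k+1$ and was accepted. By Claim 1, $x(t')\in X_k$ in that case. In both cases $\|\xi(t')\|\le1$ in the scale $\bar\Lambda_k$, for large $k$.

From $t'$ to the end of the episode under consideration, $|\xi_1|\le1$ and $|v|\le1$ in this scale. Gronwall's inequality bounds $\xi$ during the first unit of time, and Lemma 2 bounds it afterwards. This proves (9). In particular, the solution cannot escape during an episode, so the whole sequence of episodes is well defined.

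*Claim 3. Every episode of level $k\ge k_0$ starts in $X_k$.*

If the preceding episode has level $k+1$, this is Claim 1. Otherwise it has level $k-1$, and (9) applies with $k-1$. The claim follows for large $k$, because

$$
\bar\Lambda_{k-1}/L_k\le\exp\big(2(k-1)^{10}\ln(k-1)-12(k-1)^{11}\big).
$$

***Third step: the draw is favorable with high probability.*** Consider an episode of level $k\ge k_0$. Condition on all earlier draws, which determine $t_0$ and $k$. Then $\tau\mapsto a(t_0+\tau/L_k)$ is a fixed function on $[0,2]$, which we still denote by $a$.

For each $j$, split $[0,2]$ into *windows* of length $k^{-j}$, numbered from $0$. Let $E_ja$ be equal on each window to the mean of $a$ on that window. Call a window *irregular* if $a$ is not $k$-regular on it, and let $I_j$ be the number of irregular windows. By Definition 1,

$$
I_j\,k^{-j}k^{-2}\le\int_0^2|E_{j+1}a-E_ja|_2^2 .
$$

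The partitions are nested, so the functions $E_{j+1}a-E_ja$ are mutually orthogonal in $L^2$. Bessel's inequality gives

$$
\sum_jI_j\,k^{-j}\le k^2\int_0^2|a|_2^2\le2n\rho^2k^2. \tag{10}
$$

The law (5) acts on the windows $m,\dots,m+R-1$ of the $j$th partition. Set $\beta=\alpha/(2k)$. Call $(j,m)$ *favorable* if, for every $q\in\{1,\dots,R\}$, at most $\beta q$ of the windows $m,\dots,m+q-1$ are irregular.

For fixed $j$, we count the unfavorable $m$ by the covering argument of the one-sided maximal inequality. Take the smallest unfavorable $m$, together with a block $m,\dots,m+q-1$ that violates the condition. Repeat with the smallest unfavorable index beyond this block, and so on. The blocks are disjoint and cover all unfavorable indices. In each block the proportion of irregular windows exceeds $\beta$. Hence there are at most $I_j/\beta$ unfavorable indices.

By (4) and (10), the conditional probability of an unfavorable draw is at most

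$$
\frac1N\sum_{j=N}^{2N-1}\frac{I_j}{\beta k^j}\le\frac{2n\rho^2k^2}{\beta N}=\frac{4n\rho^2}{k^2}\le\frac1k \tag{11}
$$

for large $k$.

***Fourth step: a favorable episode with the correct sign is accepted.*** Let the level be $k\ge k_0$. The estimates below hold up to a possible interruption, and they show that none occurs. The episode starts with $|s|\le1-1/k$, so an interruption requires $|s|$ to exceed this value by $1/(k(k+1))$.

*Before $t_1$.* Work in the scale $L_k$, where this phase lasts at most one unit of time and $v=0$. Claim 3, (8) and Gronwall's inequality for $(\xi_2,\dots,\xi_n)$ give

$$
|\xi_i|\le Ck^{-3}\quad(i\ge2),\qquad |s-s(t_0)|\le Ck^{-3}. \tag{12}
$$

*While (5) acts.* Work in the scale $\Lambda$, with $\sigma=\Lambda(t-t_1)\in[0,R]$ and

$$
w=(s-r,\ \xi_2,\dots,\xi_n,\ \zeta).
$$

By (12), $\|w(0)\|\le Ck^{-3-j}\le\alpha$ for large $k$. As long as $\|w\|\le1/k$, the saturation is inactive, since $\|K\|\le k$. By (8) and the correct sign, we then have

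$$
w'=A(a)w+b(\sigma),\qquad \|b(\sigma)\|\le\alpha e^{-\alpha\sigma}+C/L_k .
$$

In this scale the windows have unit length. Lemma 1 applies to each of them, because $k\ge k(\rho)$.

An interval $[\sigma',\sigma]\subset[0,R]$ consists of at most two partial windows and at least $\sigma-\sigma'-2$ complete ones. Since the draw is favorable, at most $\beta\sigma$ of the complete ones are irregular. A regular complete window contributes a factor at most $e^{-1}$ to the transition matrix, and any other piece a factor at most $k$. Using $1+\ln k\le k$, we get

$$
\|\Phi(\sigma,\sigma')\|\le k^2e^{-(\sigma-\sigma'-2)}(ek)^{\beta\sigma}\le8k^2e^{-(\sigma-\sigma')}e^{\alpha\sigma/2}.
$$

As $\alpha\le1/2$, variation of constants yields

$$
\begin{aligned}
\|w(\sigma)\|&\le8k^2e^{\alpha\sigma/2}\big(\alpha e^{-\sigma}+2\alpha e^{-\alpha\sigma}+C/L_k\big)\\
&\le\big(24k^{-3}+Ck^2e^{\alpha R}/L_k\big)\,e^{-\alpha\sigma/2}.
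\end{aligned}
$$

Now $\alpha R=26nk^{11}$ and $L_k=e^{k^{12}}$. Hence, for large $k$,

$$
\|w(\sigma)\|\le25k^{-3}e^{-\alpha\sigma/2}. \tag{13}
$$

This is smaller than $1/k$, so the estimate persists. By (12), (13) and $|r|\le|s(t_1)|$, we have $|s|\le1-1/k+Ck^{-3}$ so far. For large $k$ there is thus no interruption. At $\sigma=R$,

$$
\|\xi\|\le\|w\|+|r|\le2e^{-13nk^{11}} .
$$

*After (5) is switched off.* Return to the scale $L_k$. This multiplies the last bound by at most $k^{j(n-1)}\le e^{2nk^{10}\ln k}$. The remaining time is at most $3$, and $v=0$. By (8) and Gronwall's inequality, for large $k$,

$$
\|\xi\|\le C\Big(e^{-13nk^{11}+2nk^{10}\ln k}+1/L_k\Big)\le\theta_k
$$

until the end of the episode. The episode is therefore accepted.

Together with (11), this proves the following statement:

$(\ast)$ *Given the earlier draws, an episode of level $k\ge k_0$ with the correct sign is rejected with probability at most $1/k$.*

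***Fifth step: evolution of the level.*** An *excursion* is a maximal run of consecutive episodes of level at least $k_0$. It starts at level $k_0$. If it is finite, it ends with an accepted episode of level $k_0$, which lasts $3/L_{k_0}$. Let $\nu$ be its number of episodes.

If $\nu>q$, at least $q/2$ of the first $q$ episodes are rejected. The sign changes exactly at rejections, so successive rejected episodes have opposite signs. At least $(q-2)/4$ of the first $q$ episodes are therefore rejected with the correct sign. Apply $(\ast)$ successively, and take a union bound over the possible positions of these episodes. Since $k_0\ge2^{16}$,

$$
\mathbb P\big(\nu>q\mid\text{draws before the excursion}\big)\le2^q\,k_0^{-(q-2)/4}\le\sqrt{k_0}\;8^{-q}. \tag{14}
$$

*Proof of (a).* By (14), almost surely every excursion is finite. If there are infinitely many excursions, each of them ends with an accepted episode of level $k_0$. If there are finitely many, the level eventually stays below $k_0$. Since a rejection raises the level, infinitely many of these later episodes are accepted.

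In both cases infinitely many episodes last at least $3/L_{k_0}$. The episodes thus cover $[0,\infty)$, and only finitely many meet any bounded interval. Since $|s|<1$ in each of them, (a) follows.

*Proof of (b).* Let $k=k_0+h$ with $h\ge0$. Suppose that an episode of level at least $k$ meets $[t,t+1]$. Its excursion starts in $J_l=[t-l,\,t-l+1]$ for some integer $l\ge0$. This excursion satisfies $\nu>h$, because the level rises by one at a time. It also satisfies $\nu>l-1$, because every episode lasts less than one unit of time.

At most $1+L_{k_0}/3$ excursions start in $J_l$. Whether a given excursion starts in $J_l$ is determined by the draws that precede it. By (14), the probability of the event considered is at most

$$
\Big(1+\frac{L_{k_0}}3\Big)\sqrt{k_0}\,\sum_{l\ge0}8^{-\max\{h,\,l-1\}}
\le\Big(1+\frac{L_{k_0}}3\Big)\sqrt{k_0}\,(h+3)\,8^{-h}\le C_0e^{-k},
$$

with $C_0$ independent of $t$ and $k$.

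Outside this event, all levels on $[t,t+1]$ are at most $k-1$, so $|s|\le1-1/k$. By (9), for large $k$,

$$
\|x\|+|u|\le C\bar\Lambda_k^n\le\exp(2nk^{12}).
$$

Enlarging $C_0$ to at least $e^{k_0}$ covers $k<k_0$.

*Proof of (c).* Let $\gamma>0$ be a common Hölder exponent. In the original time, a window has length at most $1/L_k$. The oscillation of $a$ on it, in the Euclidean norm, is at most $CL_k^{-\gamma}\le1/k$ for large $k$. Every draw at a level $k\ge k_0$ is then favorable.

By the fourth step, a rejection at level $k_0$ can only occur with the wrong sign. The next episode then has the correct sign and is accepted. The level therefore never exceeds $k_0+1$. Infinitely many episodes are accepted, each lasting at least $3/L_{k_0+1}$, so the episodes do not accumulate. Finally, (9) bounds the state, and $|u|\le\bar\Lambda_{k_0+1}^n$. ∎

## Appendix C. Proof of Corollary 1

In case (i), set $\tilde x=e^{2\lambda t}x$ and $\tilde u=e^{2\lambda t}u$. These variables satisfy (1) with the same coefficients, and with nonlinearities

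$$
\tilde f_i(t,\tilde x)=2\lambda\tilde x_i+e^{2\lambda t}f_i(t,e^{-2\lambda t}\tilde x).
$$

Since $M$ is nondecreasing,

$$
|\tilde f_i|\le\big(2\lambda+M(|\tilde x_1|)\big)\big(|\tilde x_1|+\dots+|\tilde x_i|\big).
$$

Thus Assumption 2 holds, and the output $\tilde x_1=e^{2\lambda t}y$ is available.

Apply Theorem 1 with $y_r=0$ and $\varepsilon=T_c=1$. Use (b) on the intervals $[l,l+1]$, $l\ge2$, with $k=\lceil2\ln l\rceil$. The failure probabilities are at most $C_0l^{-2}$, which is summable. By the Borel–Cantelli lemma, almost surely

$$
\|\tilde x(t)\|+|\tilde u(t)|\le\exp\big(2n(2\ln t+1)^{12}\big)\le e^{\lambda t}
$$

for all large $t$. By (a) and (9), $\tilde x$ and $\tilde u$ are almost surely bounded on bounded intervals. Multiplying by $e^{-2\lambda t}$ gives the conclusion.

In case (ii), add to the controller the integrator $\dot x_0=y$, $x_0(0)=0$. Since $\dot x_0=g_0(t)x_1$, the variables $(x_0,x_1,\dots,x_n)$ form a system (1) of order $n+1$, whose output $x_0$ is known exactly. This system falls under case (i). ∎
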